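\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\cf{\operatorname{cf}}
\newcommand\dom{\operatorname{dom}}
\newcommand\ran{\operatorname{ran}}
\newcommand\id{\operatorname{id}}
\newcommand\cl{\mathcal{L}}
\newcommand\ca{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cp{\mathcal{P}}
\newcommand\PP{\mathbb{P}}

\begin{document}
\title{Compactness numbers via partial ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the four questions of Feller and Holy on cardinals $\kappa$ such that every ${<}\kappa$-satisfiable $\cl_{\omega_1,\omega}$-theory in a language of size $\kappa$ is satisfiable. The least such cardinal is weakly Mahlo and has the tree property, so $\aleph_{\omega_1}$ is never an example. The existence of an example is equiconsistent with a weakly compact cardinal, and that of a singular example with a measurable cardinal. Nevertheless, there can be an example below $2^{\aleph_1}$, in a universe without inaccessible cardinals. We also prove that, for any fixed bound on the size of the language, the least compactness cardinal is a limit cardinal of uncountable cofinality.
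\end{abstract}

\maketitle

\section{Introduction}

The compactness of infinitary logics has been tied to large cardinals since the work of Keisler and Tarski \cite{KT}, and intermediate forms of compactness have since appeared in algebra, topology and abstract model theory, e.g.\ in \cite{BM1}, \cite{BM2} and \cite{BU}. Feller and Holy \cite{FH} recently organized these forms into a hierarchy. A cardinal $\kappa$ is $(\delta,\lambda)$-compact if every ${<}\kappa$-satisfiable theory of $\cl_{\delta,\omega}$ in a language of size at most $\lambda$ is satisfiable. The weakly compact, $\delta$-strongly compact and strongly compact cardinals all arise from this notion, and it is shown in \cite{FH} that the hierarchy measures compactness for list colourings of graphs.

The bottom of the hierarchy, where $\delta=\omega_1$ and $\lambda=\kappa$, was left open. Feller and Holy prove that a $(\delta,\kappa)$-compact cardinal $\kappa$ is at least $\aleph_\delta$ (\cite{FH}, Theorem 2). In their Question 29 they ask whether $\kappa=\aleph_{\omega_1}$ can be $(\omega_1,\kappa)$-compact, whether an $(\omega_1,\kappa)$-compact $\kappa$ must be a limit cardinal, whether it must have uncountable cofinality, and whether the existence of such a cardinal has consistency strength beyond ZFC. We answer all four questions. The bounds that we prove in ZFC hold for arbitrary $\delta$ and need no assumption on cardinal arithmetic.

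The method is the same throughout. To assemble models of the small parts of a theory into a model of the whole, one needs only a $\delta$-complete filter that decides a specified family of sets. Conversely, the existence of such a partial ultrafilter is itself a problem of satisfiability. In Section~\ref{prelim} we show that this translation loses nothing: a language of size $\lambda$ suffices to produce filters deciding $\lambda^{<\delta}$ sets. This closes a gap between the two halves of Proposition 10 in \cite{FH}.

In Section~\ref{critical} we study the least cardinal that carries nonprincipal partial ultrafilters for all families of a given size. It is weakly Mahlo, it has the tree property, and it lies at or below every compactness cardinal of the corresponding level. This settles the first and fourth questions. The second and third are treated in Section~\ref{succ}. Taken literally they are independent of ZFC, relative to large cardinals: the answers are positive if there is no inner model with a measurable cardinal, and negative above a strongly compact cardinal. For the \emph{least} $(\delta,\lambda)$-compact cardinal, with $\lambda$ arbitrary, both answers are positive in ZFC. In Section~\ref{forcing} we show that the weakly Mahlo cardinal cannot be improved to a strongly inaccessible one.

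Much of the technique is classical. When one bounds the number of sentences, rather than the number of symbols, compactness for countable conjunctions is closely related to a class of cardinals studied by Mr\'owka \cite{Mr}. The connection with extensions of filters goes back to Bell \cite{Be}, and Boos \cite{Bo} showed that compactness of this kind need not entail strong inaccessibility. The arguments of Section~\ref{critical} are versions, for partial ultrafilters, of those of Ulam and of Keisler and Tarski. Theorem~\ref{least} is a level-by-level form of results of Bagaria and Magidor on the least $\omega_1$-strongly compact cardinal, and its proof uses ideas of Kunen and Prikry \cite{KP} and Ketonen \cite{Ke}. The forcing argument is modelled on those of Prikry \cite{Pr} and Boos.

\section{Preliminaries}\label{prelim}

We refer to \cite{Ka} for large cardinals. Throughout, $\delta$ is a regular uncountable cardinal. The logic $\cl_{\delta,\omega}$ allows conjunctions and disjunctions of fewer than $\delta$ formulas, each formula having finitely many free variables. A language of size at most $\lambda$, where $\lambda\geq\delta$, has at most $\lambda^{<\delta}$ formulas. Since $\delta$ is regular, $(\lambda^{<\delta})^{<\delta}=\lambda^{<\delta}$. A theory is \emph{${<}\kappa$-satisfiable} if each of its subsets of size less than $\kappa$ has a model.

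\begin{defi}[\cite{FH}]
Let $\delta\leq\kappa\leq\lambda$ be cardinals. We say that $\kappa$ is \emph{$(\delta,\lambda)$-compact} if every ${<}\kappa$-satisfiable $\cl_{\delta,\omega}$-theory in a language of size at most $\lambda$ is satisfiable.
\end{defi}

\begin{rem}\label{mono}
(1) If $\kappa$ is $(\delta,\lambda)$-compact and $\kappa\leq\kappa'\leq\lambda'\leq\lambda$, then $\kappa'$ is $(\delta,\lambda')$-compact.

(2) A weakly compact $\kappa\geq\delta$ is $(\delta,\kappa)$-compact, and a strongly compact $\kappa\geq\delta$ is $(\delta,\lambda)$-compact for every $\lambda\geq\kappa$. Here, as usual, a weakly compact cardinal is a strongly inaccessible cardinal with the tree property.
\end{rem}

All filters are proper, and a filter is $\delta$-complete if it is closed under intersections of fewer than $\delta$ sets. A filter $U$ on $I$ \emph{measures} a family $E\subseteq\cp(I)$ if $A\in U$ or $I\setminus A\in U$ for every $A\in E$. A family of subsets of $I$ is \emph{$\kappa$-centred} if any fewer than $\kappa$ of its members have a common point. Thus every $\delta$-centred family generates a $\delta$-complete filter.

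We need the following form of \L o\'s's theorem, which is implicit in the proof of \cite{FH}, Proposition 10. The point is that the family $E$ is chosen before the filter.

\begin{lem}\label{los}
Let $\mu=\mu^{<\delta}$ be infinite, let $\Sigma$ be an $\cl_{\delta,\omega}$-theory in a language of size at most $\mu$, and let $(M_i)_{i\in I}$ be structures for this language. There is a family $E$ of at most $\mu$ subsets of $I$ with the following property. If some $\delta$-complete filter on $I$ measures $E$ and contains $\{i\mid M_i\models\sigma\}$ for every $\sigma\in\Sigma$, then $\Sigma$ is satisfiable.
\end{lem}

\begin{proof}
For a finite tuple $\bar b$ in $\prod_i M_i$, put $\|\varphi(\bar b)\|=\{i\mid M_i\models\varphi(\bar b(i))\}$. There are at most $\mu$ formulas. We can therefore choose a nonempty substructure $B$ of the product, of size at most $\mu$, such that for every formula $\varphi(x,\bar y)$ and every $\bar b$ in $B$ there is $b\in B$ with
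\[\|\varphi(b,\bar b)\|=\|\exists x\,\varphi(x,\bar b)\|.\]
Let $E$ consist of the sets $\|\varphi(\bar b)\|$ with $\bar b$ in $B$. Given a filter $U$ as in the statement, let $B/U$ be the image of $B$ in the reduced product. By induction on $\varphi$, we have $B/U\models\varphi(\bar b/U)$ if and only if $\|\varphi(\bar b)\|\in U$. The step for negation uses that $U$ measures $E$, the step for conjunction uses $\delta$-completeness, and the step for the quantifier uses the choice of $B$. Hence $B/U\models\Sigma$.
\end{proof}

In \cite{FH} it is shown that $(\delta,\lambda)$-compactness yields filters measuring $\lambda$ sets, and follows from the existence of filters measuring $\lambda^{<\delta}$ sets. The second number is the right one.

\begin{thm}\label{filters}
Let $\delta\leq\kappa\leq\lambda$ and $\mu=\lambda^{<\delta}$. The following are equivalent.
\begin{enumerate}
\item $\kappa$ is $(\delta,\lambda)$-compact.
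\item If $\cF$ and $E$ are families of at most $\mu$ subsets of a set $I$, and $\cF$ is $\kappa$-centred, then some $\delta$-complete filter on $I$ contains $\cF$ and measures $E$.
\item $\kappa$ is $(\delta,\mu)$-compact.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1). Assume (2), and let $\Sigma$ be a ${<}\kappa$-satisfiable theory in a language of size at most $\mu$. Put $I=[\Sigma]^{<\kappa}$ and choose $M_s\models s$ for each $s\in I$. The sets $\{s\mid\sigma\in s\}$, for $\sigma\in\Sigma$, form a $\kappa$-centred family of size at most $\mu$. So $\Sigma$ is satisfiable by Lemma~\ref{los}, and (3) holds.

Now assume (1), and let $\cF$ and $E$ be as in (2). We may suppose that $E$ contains $\cF$ and is closed under complements. Call a function $t:\gamma+1\to\lambda$, with $\gamma<\delta$, a \emph{code} if it takes the value $0$ at $\gamma$ and nowhere else. There are $\mu$ codes, and any two of them differ at a point of their common domain. Assign distinct codes $t_A$ to the sets $A\in E$.

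Take the language with constants $c_\alpha$ for $\alpha<\lambda$, unary function symbols $f_\xi$ for $\xi<\delta$, and a unary predicate $Q$. It has size $\lambda$. For $A\in E$, let $\varphi_A$ be the sentence
\[\exists x\Bigl(Q(x)\wedge\bigwedge_{\xi\in\dom t_A}f_\xi(x)=c_{t_A(\xi)}\Bigr).\]
For any $\ca\subseteq E$, let $M_\ca$ be the following structure on the disjoint union of $\lambda$ and $E$. We interpret $c_\alpha$ by $\alpha$ and $Q$ by $\ca$, we put $f_\xi(A)=t_A(\xi)$ when $\xi\in\dom t_A$, and we give $f_\xi$ the value $0$ elsewhere. By the choice of codes, $M_\ca\models\varphi_A$ if and only if $A\in\ca$.

Let $\Sigma$ consist of
\begin{itemize}
\item $\varphi_A$, for $A\in\cF$;
\item $\varphi_A\vee\varphi_{I\setminus A}$, for $A\in E$;
\item $\neg\bigwedge_{A\in D}\varphi_A$, for each $D\in[E]^{<\delta}$ with empty intersection.
\end{itemize}
Given fewer than $\kappa$ sentences of the first kind, choose a point $i$ common to the corresponding members of $\cF$, and put $\ca=\{A\in E\mid i\in A\}$. Then $M_\ca$ satisfies these sentences, together with all those of the other two kinds. So $\Sigma$ is ${<}\kappa$-satisfiable, and it has a model $M$. The family $\{A\in E\mid M\models\varphi_A\}$ is $\delta$-centred, and it generates the required filter.
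\end{proof}

\section{The Critical Cardinal}\label{critical}

We now isolate the cardinal that plays the role of the least measurable cardinal when filters are asked to measure only $\mu$ sets.

\begin{defi}
Let $\mu=\mu^{<\delta}$ be infinite. A set $X$ is \emph{$\mu$-principal} if there is a family $E_X$ of at most $\mu$ subsets of $X$ such that every $\delta$-complete filter on $X$ measuring $E_X$ contains a singleton. This depends only on the cardinality of $X$. We denote by $\theta_\mu$ the least cardinal that is not $\mu$-principal, if there is one.
\end{defi}

\begin{rem}\label{exists}
Every set of size less than $\delta$ is $\mu$-principal, as witnessed by its singletons. If $\kappa$ is $(\delta,\lambda)$-compact and $\mu=\lambda^{<\delta}$, then $\kappa$ is not $\mu$-principal: apply Theorem~\ref{filters}(2) to the $\kappa$-centred family of the sets $\kappa\setminus\{\alpha\}$. So in this case $\theta_\mu$ exists, and
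\[\delta\leq\theta_\mu\leq\kappa\leq\mu.\]
\end{rem}

\begin{lem}\label{key}
Suppose that $\theta=\theta_\mu\leq\mu$. Let $E$ be a family of at most $\mu$ subsets of $\theta$, and let $\Phi$ be a family of at most $\mu$ functions on $\theta$, each with range of size less than $\theta$. Then there is a $\delta$-complete filter $U$ on $\theta$ which measures $E$, contains every final segment of $\theta$, and contains a fibre of each $f\in\Phi$.
\end{lem}

\begin{proof}
We may assume that $\Phi$ contains the functions $\beta\mapsto\min(\beta,\alpha)$ for $\alpha<\theta$. The range of each $f\in\Phi$ is $\mu$-principal. Since $\theta$ is not, there is a $\delta$-complete filter $U$ on $\theta$, containing no singleton, which measures
\[E\cup\{f^{-1}[A]\mid f\in\Phi,\ A\in E_{\ran f}\}.\]
The image of $U$ under $f$ is a $\delta$-complete filter measuring $E_{\ran f}$, so it contains a singleton. That is, $U$ contains a fibre of $f$. The only fibre of $\beta\mapsto\min(\beta,\alpha)$ that is not a singleton is $[\alpha,\theta)$, so this set belongs to $U$.
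\end{proof}

In particular, every member of such a filter is unbounded in $\theta$.

\begin{thm}\label{structure}
Suppose that $\theta=\theta_\mu\leq\mu$.
\begin{enumerate}
\item $\theta$ is weakly Mahlo and has the tree property.
\item $\nu^{|\gamma|}<\theta$ for all cardinals $\nu<\theta$ and ordinals $\gamma<\delta$. Hence $\theta^{<\delta}=\theta$.
\item $\theta$ is $(\delta,\theta)$-compact.
\item If $\nu<\theta$, then either $2^\nu<\theta$ or $2^\nu>\mu$.
\item If $2^\theta\leq\mu$, then $\theta$ is measurable.
\end{enumerate}
\end{thm}

\begin{proof}
In each part, $U$ denotes a filter given by Lemma~\ref{key} for the sets and functions named there.

(1) If $\theta$ were singular, there would be a function $\theta\to\cf\theta$ all of whose fibres are bounded, and $U$ would contain one of them. So $\theta$ is regular.

Let $C\subseteq\theta$ be club. Choose $M\prec H((2^\theta)^+)$ of size $\theta$ with $\theta\cup\{\theta,C\}\subseteq M$. Let $E=\cp(\theta)\cap M$, and let $\Phi$ consist of the functions in $M$ from $\theta$ to an ordinal less than $\theta$. Form the ultrapower of $M$ by $U$, using the functions in $M$ with domain $\theta$. \L o\'s's theorem holds for it, and it is well-founded because $U$ is countably complete. Let $N$ be its transitive collapse and $j:M\to N$ the elementary embedding. By the choice of $\Phi$, $j$ is the identity on $\theta$. Also $\theta\leq[\id]<j(\theta)$. Hence $j(C)\cap\theta=C$, and so $\theta\in j(C)$. Since $\theta$ is regular, it is regular in $N$. By elementarity, $C$ contains a regular cardinal. Thus $\theta$ is weakly Mahlo, and in particular a limit cardinal.

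Let $T$ be a tree of height $\theta$ whose levels have size less than $\theta$, and pick a node $t_\beta$ on each level $\beta$. For $\alpha<\theta$, let $f_\alpha(\beta)$ be the predecessor of $t_\beta$ on level $\alpha$ if $\beta>\alpha$, and $t_\alpha$ otherwise. Let $b_\alpha$ be the value taken by $f_\alpha$ on a set in $U$. Any two of the $b_\alpha$ lie below a common $t_\beta$, so they form a cofinal branch.

(2) Otherwise there are distinct sequences $x_\beta:\gamma\to\nu$ for $\beta<\theta$. Each of the functions $\beta\mapsto x_\beta(\xi)$, for $\xi<\gamma$, has a fibre in $U$. The intersection of these fibres belongs to $U$ and has at most one element, a contradiction. The last assertion follows because $\theta$ is regular and $\theta\geq\delta$.

(3) By (2), a theory in a language of size at most $\theta$ can be enumerated as $\{\sigma_\alpha\mid\alpha<\theta\}$. If it is ${<}\theta$-satisfiable, choose $M_\beta\models\{\sigma_\alpha\mid\alpha<\beta\}$ for each $\beta<\theta$. Now apply Lemma~\ref{key} to the family $E$ given by Lemma~\ref{los}.

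(4) Suppose that $\theta\leq2^\nu\leq\mu$, and choose distinct $x_\beta:\nu\to2$ for $\beta<\theta$. For $x:\nu\to 2$, let $f_x(\beta)$ be the least $\alpha$ with $x_\beta(\alpha)\neq x(\alpha)$, or $\nu$ if there is none. Let $\Phi$ consist of all the $f_x$ and all the functions $\beta\mapsto x_\beta(\alpha)$. Define $x(\alpha)$ to be the value taken by $\beta\mapsto x_\beta(\alpha)$ on a set in $U$. For this $x$, no fibre $f_x^{-1}\{\alpha\}$ with $\alpha<\nu$ belongs to $U$. So $f_x^{-1}\{\nu\}\in U$, although this set has at most one element.

(5) Take $E=\cp(\theta)$, and let $\Phi$ consist of all functions from $\theta$ to a smaller ordinal. Then $U$ is a nonprincipal $\theta$-complete ultrafilter.
\end{proof}

To pass to inner models we quote two theorems. The first, due to Silver (see \cite{Mi}), says that a regular uncountable cardinal with the tree property is weakly compact in $L$. The second is due to Dodd and Jensen (\cite{DJ}, \cite{Do}): if there is no inner model with a measurable cardinal, then the core model $K$ is an inner model of $\mathrm{ZFC}+\mathrm{GCH}$ which admits no nontrivial elementary embedding into a transitive class.

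\begin{thm}\label{inner}
Suppose that $\theta=\theta_\mu\leq\mu$. Then $\theta$ is weakly compact in $L$. If $\theta<\mu$, there is an inner model with a measurable cardinal.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{structure}(1) and Silver's theorem. Suppose that $\theta<\mu$ and that there is no inner model with a measurable cardinal. Since $K$ satisfies GCH, the family $E=\cp(\theta)\cap K$ has size at most $\theta^+\leq\mu$. Take $U$ as in Lemma~\ref{key}. The ultrapower of $K$ by $U$, formed with the functions in $K$, is well-founded because $U$ is countably complete. Its embedding $j$ satisfies $j(\alpha)<[\id]<j(\theta)$ for all $\alpha<\theta$, so it is nontrivial. This contradicts the theorem of Dodd and Jensen.
\end{proof}

\begin{cor}\label{diagonal}
Let $\kappa$ be $(\delta,\kappa)$-compact.
\begin{enumerate}
\item There is a weakly Mahlo cardinal $\theta$, with $\delta\leq\theta\leq\kappa$, which has the tree property, is $(\delta,\theta)$-compact, and is weakly compact in $L$.
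\item If $\kappa$ is the least cardinal that is $(\delta,\kappa)$-compact, or if there is no inner model with a measurable cardinal, then $\kappa$ itself has these properties.
\item If GCH holds, or if $\kappa$ is a strong limit, then either $\kappa$ is weakly compact or there is a measurable cardinal in $[\delta,\kappa)$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $\mu=\kappa^{<\delta}$ and $\theta=\theta_\mu$. Part (1) follows from Remark~\ref{exists} and Theorems~\ref{structure} and~\ref{inner}. In the first case of (2), we have $\theta=\kappa$ by minimality. In the second, Theorem~\ref{inner} gives $\theta=\mu$, so again $\theta=\kappa$.

Under either hypothesis of (3), $2^\nu\leq\kappa\leq\mu$ for every $\nu<\kappa$. By Theorem~\ref{structure}(1) and (4), $\theta$ is then strongly inaccessible, and hence weakly compact. If $\theta<\kappa$, it is measurable by Theorem~\ref{structure}(5).
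\end{proof}

We can now answer the first and the last question of Feller and Holy.

\begin{cor}\label{answers}
The cardinal $\aleph_{\omega_1}$ is not $(\omega_1,\aleph_{\omega_1})$-compact. The existence of a cardinal $\kappa$ that is $(\omega_1,\kappa)$-compact is equiconsistent with the existence of a weakly compact cardinal. In $L$, the two kinds of cardinal coincide.
\end{cor}

\begin{proof}
A weakly Mahlo cardinal $\theta$ satisfies $\theta=\aleph_\theta$, so there is none at or below $\aleph_{\omega_1}$. The rest follows from Corollary~\ref{diagonal} and Remark~\ref{mono}(2).
\end{proof}

\section{Successors and Singular Cardinals}\label{succ}

By Remark~\ref{mono}, every cardinal $\kappa$ above a strongly compact cardinal is $(\omega_1,\kappa)$-compact, including successors and cardinals of countable cofinality. Such examples inherit their compactness from a smaller cardinal. The next theorem shows that there are no others.

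\begin{thm}\label{least}
Let $\lambda\geq\delta$ and $\mu=\lambda^{<\delta}$, and suppose that $\kappa$ is the least $(\delta,\lambda)$-compact cardinal. Then $\kappa$ is a limit cardinal, and $\cf\kappa\geq\theta_\mu\geq\delta$.
\end{thm}

\begin{proof}
Put $\theta=\theta_\mu$. This is a limit cardinal with $\delta\leq\theta\leq\kappa$.

Suppose first that $\cf\kappa<\theta$. Then $\kappa$ is singular and greater than $\delta$. Choose cardinals $\kappa_\xi\in[\delta,\kappa)$, for $\xi<\cf\kappa$, cofinal in $\kappa$. By minimality there are theories $\Sigma_\xi=\{\sigma^\xi_\alpha\mid\alpha<\mu\}$, in languages of size at most $\lambda$, such that $\Sigma_\xi$ is ${<}\kappa_\xi$-satisfiable but not satisfiable.

Put $I=[\mu]^{<\kappa}$, and let $f(s)$ be the least $\xi$ with $|s|<\kappa_\xi$. Choose structures $M^\xi_s$ such that $M^\xi_s\models\{\sigma^\xi_\alpha\mid\alpha\in s\}$ whenever $f(s)=\xi$. Let $E_\xi$ be the family given by Lemma~\ref{los} for $\Sigma_\xi$ and $(M^\xi_s)_{s\in I}$. By Theorem~\ref{filters}, there is a $\delta$-complete filter $U$ on $I$ which contains $\{s\mid\alpha\in s\}$ for every $\alpha<\mu$, and which measures all the $E_\xi$ and all the sets $f^{-1}[A]$ with $A\in E_{\cf\kappa}$. Here $E_{\cf\kappa}$ witnesses that $\cf\kappa$ is $\mu$-principal. It follows that $f^{-1}\{\xi\}\in U$ for some $\xi$. But then $\Sigma_\xi$ is satisfiable by Lemma~\ref{los}, a contradiction.

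Suppose next that $\kappa=\nu^+$. Then $\nu\geq\theta\geq\delta$. We show that $\nu$ is $(\delta,\lambda)$-compact, contrary to minimality. For this it is enough to show that a ${<}\nu$-satisfiable theory $\Sigma=\{\sigma_i\mid i<\nu\}$, in a language of size at most $\lambda$, is satisfiable. Indeed, every ${<}\nu$-satisfiable theory in such a language will then be ${<}\kappa$-satisfiable.

Fix injections $e_\beta:\beta\to\nu$ for $\beta<\kappa$. Fix also a function $\pi:\kappa\to\nu$ which takes each value on a stationary set of ordinals of cofinality $\omega$. For $\alpha<\kappa$ and $\gamma<\nu$, put
\[Z_{\alpha,\gamma}=\{\beta<\kappa\mid\beta>\alpha\text{ and }e_\beta(\alpha)<\gamma\}.\]
We define functions $s_\alpha$ and $t_\gamma$ from $\kappa$ to $[\nu]^{<\nu}$. Let $s_\alpha(\beta)=\{i\mid i<e_\beta(\alpha)\}$ if $\beta>\alpha$, and $s_\alpha(\beta)=\emptyset$ otherwise. Let $t_\gamma(\beta)$ be the image under $\pi$ of the closure of $\{\alpha\mid\beta\in Z_{\alpha,\gamma}\}$ in the order topology of $\kappa$. This closure has size at most $|\gamma|+\aleph_0<\nu$.

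For each of these $\kappa$ functions $s$, choose models $M^s_\beta\models\{\sigma_i\mid i\in s(\beta)\}$, and let $E_s$ be the family given by Lemma~\ref{los}. By Theorem~\ref{filters}, there is a $\delta$-complete filter $U$ on $\kappa$ which contains the final segments and measures all the $E_s$ and all the $Z_{\alpha,\gamma}$. It remains to find one of our functions $s$ such that
\[\{\beta\mid i\in s(\beta)\}\in U\qquad\text{for every }i<\nu.\]

If there is an $\alpha$ such that no $Z_{\alpha,\gamma}$ belongs to $U$, then $s=s_\alpha$ will do. Otherwise, since $\kappa=\nu^+$, there is a single $\gamma<\nu$ for which the set $S=\{\alpha\mid Z_{\alpha,\gamma}\in U\}$ is unbounded in $\kappa$. Given $i<\nu$, choose a limit point $\eta$ of $S$ of cofinality $\omega$ with $\pi(\eta)=i$, and choose $\alpha_n\in S$ increasing to $\eta$. The set $\bigcap_nZ_{\alpha_n,\gamma}$ belongs to $U$, and $i\in t_\gamma(\beta)$ for each of its elements $\beta$. So $s=t_\gamma$ will do.
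\end{proof}

Singular cardinals of large cofinality do arise without any help from a smaller compactness cardinal, by a familiar ultraproduct argument.

\begin{prop}\label{singular}
If $\kappa=\kappa^{<\delta}$ and $\cf\kappa$ is a measurable cardinal not less than $\delta$, then $\kappa$ is $(\delta,\kappa)$-compact. Consequently, the existence of a singular cardinal $\kappa$ that is $(\omega_1,\kappa)$-compact is equiconsistent with the existence of a measurable cardinal.
\end{prop}

\begin{proof}
Let $\{\sigma_\alpha\mid\alpha<\kappa\}$ be ${<}\kappa$-satisfiable, let $(\kappa_\xi)_{\xi<\cf\kappa}$ be increasing and cofinal in $\kappa$, and choose $M_\xi\models\{\sigma_\alpha\mid\alpha<\kappa_\xi\}$. Apply Lemma~\ref{los} with a nonprincipal $\cf\kappa$-complete ultrafilter on $\cf\kappa$. If $\theta$ is measurable, the singular cardinal $\beth_{\theta+\theta}$ satisfies the hypothesis for $\delta=\omega_1$. The converse consistency statement follows from Corollary~\ref{diagonal}(2).
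\end{proof}

Successors and small cofinalities require more. We recall that Jensen's principle $\square_\nu$ yields a nonreflecting stationary subset of $\nu^+$ consisting of ordinals of cofinality $\omega$.

\begin{prop}\label{square}
Let $\kappa$ be $(\delta,\kappa)$-compact. If $\kappa=\nu^+$, or if $\kappa=\nu$ has cofinality less than $\delta$, then $\square_\nu$ fails.
\end{prop}

\begin{proof}
In both cases $\rho=\nu^+$ is $(\delta,\rho)$-compact. In the second case this follows from Theorem~\ref{filters} and Remark~\ref{mono}(1), since $\kappa^{<\delta}\geq\kappa^+$. Suppose that $S\subseteq\rho$ is a nonreflecting stationary set of ordinals of cofinality $\omega$. For $\alpha\in S$, fix an increasing sequence $\eta_\alpha:\omega\to\alpha$ cofinal in $\alpha$.

We recall the standard fact that, for $\gamma<\beta<\rho$, there is a function $g:S\cap(\gamma,\beta]\to\omega$ such that the tails $\{\eta_\alpha(n)\mid n\geq g(\alpha)\}$ are pairwise disjoint subsets of $(\gamma,\beta)$. It is proved by induction on $\beta$, the successor step being trivial. If $\beta$ is a limit, choose a continuous increasing sequence $(\gamma_i)$, cofinal in $\beta$, with $\gamma_0=\gamma$ and with $\gamma_i\notin S$ for limit $i$. Take the union of functions given by induction for the intervals $(\gamma_i,\gamma_{i+1}]$. If $\beta\in S$, choose also a tail of $\eta_\beta$ above $\gamma$, and increase each $g(\alpha)$ so as to avoid the finitely many terms of $\eta_\beta$ below $\alpha$.

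Let $g_\beta$ be such a function for the interval $(0,\beta]$. By Theorem~\ref{filters}, there is a $\delta$-complete filter $U$ on $\rho$ which contains the final segments and measures the sets $\{\beta\geq\alpha\mid g_\beta(\alpha)=n\}$. For each $\alpha\in S$, one of these sets belongs to $U$; let $g(\alpha)$ be the corresponding $n$. On any two points, $g$ agrees with some $g_\beta$. Hence $\alpha\mapsto\eta_\alpha(g(\alpha))$ is an injective regressive function on $S$, contradicting Fodor's lemma.
\end{proof}

The answer to the second and third questions is now complete.

\begin{cor}\label{answers2}
Let $\kappa$ be $(\omega_1,\kappa)$-compact. Then $\kappa$ is a limit cardinal of uncountable cofinality under any one of the following hypotheses:
\begin{enumerate}
\item no smaller cardinal is $(\omega_1,\kappa)$-compact;
\item there is no inner model with a measurable cardinal;
\item $\square_\nu$ holds for every uncountable cardinal $\nu$.
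\end{enumerate}
If there is a strongly compact cardinal, both parts of the conclusion fail for suitable $\kappa$.
\end{cor}

\begin{proof}
Use Theorem~\ref{least}, Corollary~\ref{diagonal}(2) and Proposition~\ref{square}, respectively. For (3), note that $\kappa>\omega_1$ by Corollary~\ref{diagonal}(1). The last statement follows from Remark~\ref{mono}.
\end{proof}

\begin{rem}
Suppose that $\square_\nu$ holds for all uncountable $\nu$, and let $\kappa$ be a singular cardinal as in Proposition~\ref{singular}. If some $\nu<\kappa$ were $(\delta,\kappa)$-compact, then $\nu^+$ would be $(\delta,\nu^+)$-compact, contrary to Proposition~\ref{square}. So in this situation the least cardinal of Theorem~\ref{least} is singular.
\end{rem}

\section{Compactness Below $2^\delta$}\label{forcing}

Theorem~\ref{structure} shows that a compactness cardinal $\kappa>\delta$ lies above $2^{|\gamma|}$ for every $\gamma<\delta$, but it leaves open the possibility that $\kappa<2^\delta$. We show that this possibility is realized. Let $\mathrm{Fn}(\chi,2,\delta)$ be the poset of partial functions from $\chi$ to $2$ of size less than $\delta$.

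\begin{thm}\label{cohen}
Suppose that $\delta^{<\delta}=\delta<\kappa\leq\lambda=\lambda^{<\kappa}<\chi$, and that $\kappa$ is $(\delta^+,\lambda)$-compact. Then $\PP=\mathrm{Fn}(\chi,2,\delta)$ preserves cofinalities, and forces that $2^\delta\geq\chi$ and that $\kappa$ is $(\delta,\lambda)$-compact.
\end{thm}

\begin{proof}
The poset $\PP$ is $\delta$-closed and has the $\delta^+$-chain condition. So it preserves cofinalities and the equality $\lambda^{<\delta}=\lambda$, and it forces $2^\delta\geq\chi$. Let $G$ be generic. Let $I$ be the set $[\lambda]^{<\kappa}$ of the ground model, which has size $\lambda$, and put $I_\xi=\{s\in I\mid\xi\in s\}$. By Lemma~\ref{los}, it is enough to show the following. For any subsets $A_\xi$ of $I$ in $V[G]$, where $\xi<\lambda$, there is in $V[G]$ a $\delta$-complete filter on $I$ which contains every $I_\xi$ and measures every $A_\xi$.

We work in $V$, with names $\dot A_\xi$. For $\xi<\lambda$ and $s\in I$, choose a maximal antichain of conditions deciding whether $s\in\dot A_\xi$, and enumerate it, possibly with repetitions, as $(p^s_{\xi,i})_{i<\delta}$. Let $e_{\xi,i}(s)\in2$ be the truth value decided by $p^s_{\xi,i}$. Choose $X\subseteq\chi$ of size $\lambda$ containing the domains of all these conditions. Write
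\[p^s_{\xi,i}=\{(f_{\xi,i,\eta}(s),v_{\xi,i,\eta}(s))\mid\eta<\ell_{\xi,i}(s)\},\]
where $\ell_{\xi,i}(s)<\delta$ and the domain is listed without repetition. Extend the $f_{\xi,i,\eta}$ and $v_{\xi,i,\eta}$, for $\eta<\delta$, arbitrarily to functions $I\to X$ and $I\to2$. Let $\Phi$ consist of the $f_{\xi,i,\eta}$ and the constant functions $I\to X$.

Since $\lambda^\delta=\lambda$, Theorem~\ref{filters} gives a $\delta^+$-complete filter $U$ on $I$ which contains every $I_\xi$, measures the sets $\{s\mid f(s)=g(s)\}$ for $f,g\in\Phi$, and measures all fibres of the functions $e_{\xi,i}$, $\ell_{\xi,i}$ and $v_{\xi,i,\eta}$. These last functions take at most $\delta$ values, so each is constant almost everywhere. We denote the constants by $\bar e_{\xi,i}$, $\bar\ell_{\xi,i}$ and $\bar v_{\xi,i,\eta}$.

As $\chi>\lambda$, we may identify the set of equivalence classes $[f]$ modulo $U$, for $f\in\Phi$, with a set $X'\subseteq\chi$, in such a way that the class of the constant function with value $x$ is $x$. For each $y\in X'$ fix a representative $f_y\in\Phi$, constant if $y\in X$. Put
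\[p_{\xi,i}=\{([f_{\xi,i,\eta}],\bar v_{\xi,i,\eta})\mid\eta<\bar\ell_{\xi,i}\}.\]
The classes occurring here are distinct, so $p_{\xi,i}\in\PP$. For $q\in\PP$ and $s\in I$, put
\[q^s=\{(f_y(s),q(y))\mid y\in X'\cap\dom q\}.\]
Each of the following statements depends on fewer than $\delta$ equalities and inequalities that hold almost everywhere.
\begin{enumerate}
\item[(a)] For almost all $s$, $q^s$ is a condition with domain in $X$ which extends $q\restriction X$. In particular, $q\cup q^s$ is a condition.
\item[(b)] If $q$ extends $p_{\xi,i}$, then $q^s$ extends $p^s_{\xi,i}$ for almost all $s$.
\item[(c)] If $q$ is incompatible with $p_{\xi,i}$, then $q^s$ is incompatible with $p^s_{\xi,i}$ for almost all $s$.
\end{enumerate}

For each $\xi$, the set $\{p_{\xi,i}\mid i<\delta\}$ is predense. Indeed, suppose that $q$ is incompatible with all its members. By (a), (c) and $\delta^+$-completeness, there is an $s$ such that $q^s$ is a condition incompatible with every $p^s_{\xi,i}$. This contradicts the maximality of the antichain.

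In $V[G]$, choose $i(\xi)$ with $p_{\xi,i(\xi)}\in G$. Put $B_\xi=A_\xi$ if $\bar e_{\xi,i(\xi)}=1$, and $B_\xi=I\setminus A_\xi$ otherwise. We claim that the sets $B_\xi\cap I_\xi$ form a $\delta$-centred family, which will finish the proof.

Let $a\subseteq\lambda$ have size less than $\delta$. By $\delta$-closure, $a$ and the restriction of $\xi\mapsto i(\xi)$ to $a$ belong to $V$. So $p=\bigcup_{\xi\in a}p_{\xi,i(\xi)}$ is a condition in $G$. Let $q$ be any extension of $p$. By (a) and (b), we can choose $s\in\bigcap_{\xi\in a}I_\xi$ such that $q\cup q^s$ is a condition and, for all $\xi\in a$,
\[q^s\supseteq p^s_{\xi,i(\xi)}\qquad\text{and}\qquad e_{\xi,i(\xi)}(s)=\bar e_{\xi,i(\xi)}.\]
Then $q\cup q^s$ forces, for every $\xi\in a$, that $s\in\dot A_\xi$ if and only if $\bar e_{\xi,i(\xi)}=1$. Conditions of this form are dense below $p$, so $G$ contains one. The corresponding $s$ lies in $\bigcap_{\xi\in a}(B_\xi\cap I_\xi)$.
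\end{proof}

\begin{cor}\label{small}
If a weakly compact cardinal is consistent, then it is consistent that CH holds, that there is no strongly inaccessible cardinal, and that some $\kappa<2^{\aleph_1}$ is $(\omega_1,\kappa)$-compact. If a strongly compact cardinal is consistent, we may require in addition that $\kappa$ be a successor, or that it have countable cofinality.
\end{cor}

\begin{proof}
Let $\theta$ be weakly compact, or strongly compact in the second case. We may assume CH, since forcing it with a poset of size less than $\theta$ preserves either property. By cutting off the universe, we may also assume that there is no strongly inaccessible cardinal above $\theta$. Put $\lambda=\theta$ in the first case and $\lambda=2^{\theta^{+\omega}}$ in the second. Then $\lambda^{<\theta}=\lambda$, and $\theta$ is $(\omega_2,\lambda)$-compact.

Force with $\mathrm{Fn}(\lambda^+,2,\omega_1)$. This adds no reals and makes $2^{\aleph_1}>\lambda$, so CH holds and no strongly inaccessible cardinal remains. By Theorem~\ref{cohen} and Remark~\ref{mono}(1), every cardinal $\kappa\in[\theta,\lambda]$ is $(\omega_1,\kappa)$-compact. In the second case this interval contains $\theta^+$ and $\theta^{+\omega}$.
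\end{proof}

\section{Extensions}

These results apply at once to the problem that motivated the hierarchy. Say that \emph{list compactness} holds at $(\kappa,\lambda)$ if a graph of size at most $\lambda$, with a list of natural numbers attached to each vertex, has a proper colouring from these lists whenever each of its subgraphs of size less than $\kappa$ does. By Theorem 7 of \cite{FH}, if $\omega<\kappa\leq\lambda=\lambda^\omega$, this is equivalent to the $(\omega_1,\lambda)$-compactness of $\kappa$.

Theorem~\ref{filters} therefore shows that, for arbitrary $\lambda\geq\kappa>\omega$, the cardinal $\kappa$ is $(\omega_1,\lambda)$-compact exactly when list compactness holds at $(\kappa,\lambda^\omega)$. By Corollary~\ref{diagonal}, list compactness fails at $(\kappa,\kappa^\omega)$ for every uncountable $\kappa$ with no weakly Mahlo cardinal at or below it. Under GCH, if $\kappa$ has uncountable cofinality and there is no measurable cardinal below it, list compactness at $(\kappa,\kappa)$ holds if and only if $\kappa$ is weakly compact.

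One finer question remains. We have found the exact consistency strength of an $(\omega_1,\kappa)$-compact cardinal $\kappa$, and of a singular one. We have not determined it when $\kappa$ is required to be a successor or to have countable cofinality. Corollary~\ref{diagonal} and Proposition~\ref{square} show that these cases entail an inner model with a measurable cardinal and a failure of square, while our upper bound is a strongly compact cardinal.

\begin{thebibliography}{10}

\bibitem{BM1} J. Bagaria and M. Magidor. Group radicals and strongly compact cardinals. {\em Trans. Amer. Math. Soc.}, 366:1857--1877, 2014.

\bibitem{BM2} J. Bagaria and M. Magidor. On $\omega_1$-strongly compact cardinals. {\em J. Symb. Log.}, 79:266--278, 2014.

\bibitem{Be} J. L. Bell. On compact cardinals. {\em Z. Math. Logik Grundlagen Math.}, 20:389--393, 1974.

\bibitem{BU} W. Boney and S. Unger. Large cardinal axioms from tameness in AECs. {\em Proc. Amer. Math. Soc.}, 145:4517--4532, 2017.

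\bibitem{Bo} W. Boos. Infinitary compactness without strong inaccessibility. {\em J. Symb. Log.}, 41:33--38, 1976.

\bibitem{Do} A. Dodd. {\em The Core Model}. Cambridge University Press, 1982.

\bibitem{DJ} A. Dodd and R. Jensen. The core model. {\em Ann. Math. Logic}, 20:43--75, 1981.

\bibitem{FH} R. Feller and P. Holy. Large cardinal characterizations via compactness for list colourings. arXiv:2608.20883, 2026.

\bibitem{Ka} A. Kanamori. {\em The Higher Infinite}. Second edition, Springer, 2003.

\bibitem{KT} H. J. Keisler and A. Tarski. From accessible to inaccessible cardinals. {\em Fund. Math.}, 53:225--308, 1964.

\bibitem{Ke} J. Ketonen. Strong compactness and other cardinal sins. {\em Ann. Math. Logic}, 5:47--76, 1972.

\bibitem{KP} K. Kunen and K. Prikry. On descendingly incomplete ultrafilters. {\em J. Symb. Log.}, 36:650--652, 1971.

\bibitem{Mi} W. Mitchell. Aronszajn trees and the independence of the transfer property. {\em Ann. Math. Logic}, 5:21--46, 1972.

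\bibitem{Mr} S. Mr\'owka. On $E$-compact spaces II. {\em Bull. Acad. Polon. Sci.}, 14:597--605, 1966.

\bibitem{Pr} K. Prikry. Changing measurable into accessible cardinals. {\em Dissertationes Math.}, 68, 1970.

\end{thebibliography}
\end{document}
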